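\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\odd}{odd}

\begin{document}

\title[$\Z_2$ vortices on the triangular lattice]{The Heisenberg and XXZ antiferromagnets on the triangular lattice: $\Z_2$ vortices and their crossover to integer vortices}
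\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$\Gamma$-convergence, Frustrated spin systems, $\Z_2$ vortices, Ball construction.}
\subjclass[2020]{49J45, 82B20, 82D40, 35Q56.}

\begin{abstract}
We derive the logarithmic energy of the $\Z_2$ vortices of Kawamura and Miyashita from the classical Heisenberg antiferromagnet on the triangular lattice, by $\Gamma$-convergence. This follows from a theorem on general three-sublattice energies, which allows for an arbitrary compact spin manifold, accidentally degenerate ground states, and a weak perturbation that creates a second core length. We compute the limit explicitly in a magnetic field, for the XXZ model with easy-plane or easy-axis anisotropy, and in the two crossover regimes where the anisotropy vanishes with the lattice spacing. In these regimes composite vortices become cheaper than their constituents, at explicit thresholds.
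\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the ground states of the Heisenberg antiferromagnet on the triangular lattice, the three spins of each plaquette lie in a plane and form angles of $120^\circ$. Such a triple is a rigid frame, so the space of ground states is $SO(3)$, whose fundamental group is $\Z_2$. Kawamura and Miyashita \cite{KM84} observed that the model therefore supports point defects which are their own antiparticles. These \emph{$\Z_2$ vortices} have become a central notion in the physics of frustrated magnets, see \cite{WEA,KYO} and the references therein. Since real materials are never exactly isotropic, much attention has also been paid to the effect of a magnetic field \cite{KM85} and of exchange anisotropy \cite{MK85,SH,SS,MM}. An arbitrarily weak anisotropy changes the topology of the ground states, and the vortices then carry one or two integer charges.

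In that literature the energy of a vortex is obtained by inserting a profile in a formal continuum approximation \cite{DR,WEA}, or by simulation. The rigorous derivations of vortex energies from spin systems that we know of concern circle-valued order parameters. They cover the ferromagnetic XY model \cite{AC,ADGP,DL,CS} and, closest to our setting, the antiferromagnetic XY model on the triangular lattice, treated by Bach, Cicalese, Kreutz, and Orlando \cite{BCKO}. For continuum Ginzburg--Landau functionals with one fixed vacuum manifold a general theory is available \cite{Can,CO,MRV1,MRV2}. It does not apply directly here, because the lattice energy contains no Dirichlet term and, for weak anisotropy, two vacuum manifolds are relevant at different scales. In this paper we determine the vortex-scale $\Gamma$-limit for the Heisenberg and XXZ models, including the crossover between them. All results concern the energy; we make no claim about positive temperature.

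Let $\Lat$ be the triangular lattice with unit spacing and let $\Lat^1,\Lat^2,\Lat^3$ be its three sublattices, so that each plaquette has one vertex in each of them. Let $X\subset\R^n$ be a compact smooth manifold without boundary and set $Y:=X^3$. Given a spin field $u\colon\e\Lat\to X$ and a plaquette $T$ of $\e\Lat$, we write $u_T\in Y$ for the spins at the vertices of $T$, ordered by sublattice. We consider the energies
\begin{equation}\label{eq:energy}
E_\e(u,A):=\sum_{T\subset A}h_\e(u_T)\,,\qquad A\subset\R^2 .
\end{equation}
Up to boundary terms and an additive constant, every symmetric nearest-neighbor pair interaction, with or without an on-site potential, has this form. The Heisenberg model corresponds to $X=\Sp^2$ and $h_\e(q)=|q_1+q_2+q_3|^2$. We make the following assumptions.
\begin{enumerate}[label=(H\arabic*)]
\item $h_\e\in C^2(Y)$, $h_\e\geq0$, and $h_\e\to h$ in $C^2(Y)$. We set $M:=\{h=0\}$.
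\item Let $p\in M$ and $a\in\{1,2,3\}$. If the other two spins are frozen at their values in $p$, then $h$ vanishes only for $q_a=p_a$, and its Hessian $\D^2_{aa}h(p)$ is positive definite on $T_{p_a}X$.
\item There are a nonempty compact set $N\subset M$, an exponent $t\in[0,1)$, and numbers $\delta_\e=\e^{2t+o(1)}\in(0,1]$ such that, for every $\eta>0$ and $\e$ small, $h_\e\geq c_\eta\delta_\e$ on $\{\dist(\cdot,N)\geq\eta\}$ with $c_\eta>0$. Moreover, there are maps $\phi_\e\colon M\to Y$ such that $\phi_\e-\mathrm{id}\to0$ in the Lipschitz norm, $h_\e\circ\phi_\e\leq C\delta_\e$ on $M$, and $h_\e\circ\phi_\e=0$ on $N$.
\item $M$ and $N$ are Lipschitz neighborhood retracts in $\R^{3n}$, for instance closed submanifolds. The fundamental group of each component of $N$ has finite conjugacy classes, for instance it is abelian or finite.
\end{enumerate}
If $h_\e=h$ does not depend on $\e$ and $M\neq\emptyset$, then (H3) holds with $N=M$, $\delta_\e=1$, $t=0$, and $\phi_\e=\mathrm{id}$. In general, $\delta_\e$ is the strength of a perturbation that selects $N$ inside $M$, and it is felt above the length $\e/\sqrt{\delta_\e}=\e^{1-t+o(1)}$. We do not require the ground states to be related by symmetries, nor $h$ to grow quadratically away from $M$.

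The limit energy is expressed through the \emph{stiffness metric}
\begin{equation}\label{eq:metric}
g_p(v):=\frac12\sum_{a=1}^3\D^2_{aa}h(p)[v_a,v_a]\,,\qquad p\in M,\ v\in T_pY .
\end{equation}
For $K\in\{M,N\}$ and a free homotopy class of loops $\gamma\in[\Sp^1,K]$, let $\ell_K(\gamma)$ be the least $g$-length of a loop in $\gamma$. We set
\begin{equation}\label{eq:Phi}
\begin{aligned}
\En_K(\gamma)&:=\frac{\ell_K(\gamma)^2}{2\sqrt3\,\pi}\,,\\
\Psi(\gamma)&:=\min\Big\{\sum_i\En_M(\gamma_i):(\gamma_i)\text{ resolves }\gamma\text{ in }M\Big\}\,,\\
\Phi(\gamma)&:=\min\Big\{\sum_i\big[(1-t)\En_N(\gamma_i)+t\,\Psi(\iota\gamma_i)\big]:(\gamma_i)\text{ resolves }\gamma\text{ in }N\Big\}\,,
\end{aligned}
\end{equation}
where $\iota$ is induced by the inclusion $N\subset M$. In the abelian case, a finite family resolves $\gamma$ if its sum is $\gamma$; see Section~\ref{sec:top} for the general definition. The limit objects are \emph{singular configurations} $\sigma$, which attach nontrivial classes $\sigma(x)\in[\Sp^1,N]$ to finitely many points. The convergence $u_\e\to\sigma$ means that the order parameter of $u_\e$ has class $\sigma(x)$ on most circles around $x$ (Definition~\ref{def:conv}).

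\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be open, bounded, and connected, and assume {\rm(H1)--(H4)}.
\begin{enumerate}[label=\roman*)]
\item \emph{(Compactness)} If $E_\e(u_\e,\Omega)\leq C|\log\e|$, then a subsequence of $u_\e$ converges to a singular configuration.
\item \emph{($\liminf$ inequality)} If $u_\e\to\sigma$, then
\[
\liminf_{\e\to0}\frac{E_\e(u_\e,\Omega)}{|\log\e|}\geq\sum_{x\in\supp\sigma}\Phi(\sigma(x))\,.
\]
\item \emph{($\limsup$ inequality)} For every singular configuration $\sigma$ there are spin fields $u_\e\to\sigma$ with
\[
\limsup_{\e\to0}\frac{E_\e(u_\e,\Omega)}{|\log\e|}\leq\sum_{x\in\supp\sigma}\Phi(\sigma(x))\,.
\]
\end{enumerate}
\end{theorem}

Our second result evaluates $\Phi$. For $X=\Sp^2$ let $\ee:=(0,0,1)$, $S:=q_1+q_2+q_3$, and $J_\lambda:=\operatorname{diag}(1,1,\lambda)$. The XXZ density is
\[
h^\lambda(q):=\sum_{a\neq b}q_a\cdot J_\lambda q_b-\min_Y\sum_{a\neq b}q_a\cdot J_\lambda q_b\,,
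\]
where the sums run over ordered pairs, so that $h^1=|S|^2$. We let $\odd(d)$ be $1$ for odd $d$ and $0$ for even $d$.

\begin{theorem}\label{thm:explicit}
Assumptions {\rm(H1)--(H4)} hold in each of the following cases, and $\Phi=\sqrt3\,\pi F$ with $F$ as indicated. In {\rm(a)--(c)} and {\rm(f)} we take $h_\e=h$ and $N=M$.
\begin{enumerate}[label={\rm(\alph*)}]
\item \emph{(Heisenberg model in a field)} Let $h=|S-H\ee|^2$. For $0\leq H<1$ we have $\pi_1(N)=\Z_2$, and the nontrivial class has
\[
F=\tfrac13(1-H)(3+H)\,.
\]
For $1<H<3$ the manifold $N$ is a $3$-sphere and there are no vortices.
\item \emph{(Easy plane)} Let $h=h^\lambda$ with $-\frac12<\lambda<1$. Then $N$ consists of two circles and $F(d)=2|d|$ for $d\in\Z$.
\item \emph{(Easy axis)} Let $h=h^\lambda$ with $\lambda>1$, and let $\kappa:=\frac{\lambda-1}{\lambda+1}$. Then $N$ is a torus and, for $(m,n)\in\Z^2$,
\[
F(m,n)=\tfrac13(1-\kappa)(3+\kappa)\,|m|+6(1+\kappa)^2(1-\kappa)(9-\kappa^2)\,I_\kappa^2\,|n|\,,
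\]
where $I_\kappa:=\frac1{2\pi}\int_0^{2\pi}(27-18\kappa^2-\kappa^4-8\kappa^3\cos2\psi)^{-1/2}\dd\psi$. Here $m$ counts rotations about $\ee$, and $n$ counts turns of the spins within their plane.
\item \emph{(Easy-plane crossover)} Let $h_\e=h^{1-\delta_\e}$ with $0<\delta_\e=\e^{2t+o(1)}\to0$ and $t\in[0,1)$. Then $N$ consists of two circles and
\[
F(d)=\big\lfloor\tfrac{|d|}2\big\rfloor\min\{4-2t,\,8-8t\}+(2-t)\odd(d)\,.
\]
\item \emph{(Easy-axis crossover)} Let $h_\e=h^{1+\delta_\e}$ with $\delta_\e$ as in {\rm(d)}. Set $s:=1-t$ and $\beta:=\min\{1,2s\}$. Then $N$ is a torus and
\[
F(m,n)=s|n|+2s\min\{|m|,|n|\}+\beta\big||m|-|n|\big|+(1-\beta)\odd(m+n)\,.
\]
\item \emph{(Antiferroquadrupolar model)} Let $X=\R\mathbb P^2$ and $h=\sum_{a\neq b}(q_a\cdot q_b)^2$. Then $\pi_1(N)$ is the quaternion group, $F=\frac23$ on the classes $\{\pm i\}$, $\{\pm j\}$, $\{\pm k\}$, and $F=\frac43$ on $\{-1\}$.
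\end{enumerate}
\end{theorem}

Thus a $\Z_2$ vortex of the Heisenberg model costs $\sqrt3\,\pi|\log\e|$, half as much as the XY vortex of \cite{BCKO}. The coefficient tends to zero as the field approaches one third of the saturation value $H=3$. Formula (d) connects $2|d|$ at $t=0$ with $\odd(d)$ as $t\to1$, but not linearly: for $t>\frac23$ a vortex of degree two is strictly cheaper than two vortices of degree one. In (e) the charges $(1,\pm1)$ are strictly cheaper than their two constituents for every $t>0$, and $(2,0)$ becomes so for $t>\frac12$. The borderline cases $H=1$ and $t=1$ are not treated. The topology of the ground states in Theorem~\ref{thm:explicit} is known from \cite{KM84,KM85,MK85,KY}, and the stiffness of the easy-axis states is studied in \cite{SH,SS}. We prove what we need about these states.

Let us describe the proof. By (H2) the energy controls the gradient of the field obtained by interpolating each sublattice separately. An expansion on hexagons, in which the linear term cancels exactly, identifies the bulk energy as the Dirichlet integral for the metric $g$. We then run the ball construction of Sandier and Jerrard \cite{San,Jer} twice, once for $M$ and once for $N$, and we obtain boundedly many charged discs at each of the two core lengths. As in \cite{BCKO,DGP,ABCDP}, we arrange these discs in clusters separated by long annuli and apply the bulk lower bound there. The neutral discs need not be removed, since most circles avoid them. Finally we select the cheapest scale above $\e^{1-t}$ and the cheapest scale below it. Their charges form the two nested resolutions in \eqref{eq:Phi}. The function $\Psi$ is, up to normalization, the singular energy of \cite{MRV1,MRV2}. A weighted average of two vortex costs also occurs in periodic media \cite{ABCDP}, where the target is the same circle at all scales.

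\section{Notation and preliminary results}

\subsection*{Basic notation}
We write $A_{r,R}(x):=B_R(x)\setminus\overline B_r(x)$ and omit $x$ if $x=0$. Circles are oriented counterclockwise. The letter $\e$ runs along a sequence tending to $0$, estimates hold for $\e$ small, and subsequences are not relabeled. We extend $h_\e$ and $h$ to a tubular neighborhood of $Y$ by composing them with the nearest point projection. The extensions are nonnegative, so $\D h=0$ and $\D^2h\geq0$ on $M$. The two core lengths are
\[
\xi_M:=\e\,,\qquad \xi_N:=\e/\sqrt{\delta_\e}\,.
\]
Hence $\xi_K=\e^{t_K+o(1)}$, where $t_M:=1$ and $t_N:=1-t$.

\subsection*{The lattice and the order parameter}
Let $\tau_m:=(\cos\frac{m\pi}3,\sin\frac{m\pi}3)$ and
\[
\Lat^a:=\{z_1\tau_0+z_2\tau_1:z_1,z_2\in\Z,\ z_1-z_2\equiv a\bmod 3\}\,.
\]
Each $\e\Lat^a$ is a triangular lattice with spacing $\sqrt3\e$. Given a spin field $u$, let $U^a\colon\R^2\to\R^n$ be the piecewise affine interpolation of $u|_{\e\Lat^a}$. We call $U:=(U^1,U^2,U^3)$ the \emph{order parameter} of $u$, and we write $U_\e$ for that of $u_\e$.

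\begin{lemma}\label{lem:basic}
Let $K\in\{M,N\}$ and $\eta>0$. For every spin field $u$, every plaquette $T$, and a.e.\ $x\in T$,
\begin{equation}\label{eq:local}
\e^2|\nabla U(x)|^2+|U(x)-u_T|^2\leq C\,E_\e(u,B_{5\e}(x))\,.
\end{equation}
If $A'$ contains the $5\e$-neighborhood of the open set $A$, then
\begin{equation}\label{eq:coercive}
\int_A|\nabla U|^2\dd x\leq C E_\e(u,A')\,,\qquad
|A\cap\{\dist(U,K)>\eta\}|\leq C_\eta\,\xi_K^2E_\e(u,A')\,.
\end{equation}
\end{lemma}

\begin{proof}
We claim that, if $q,q'\in Y$ differ in only one component, then
\begin{equation}\label{eq:onespin}
|q-q'|^2\leq C\big(h_\e(q)+h_\e(q')\big)\,.
\end{equation}
Otherwise there are pairs $q_\e\neq q'_\e$ with $h_\e(q_\e)+h_\e(q'_\e)=o(|q_\e-q'_\e|^2)$. Up to a subsequence they converge to two points of $M$, which coincide by (H2). Parametrize on $[-1,1]$ the short geodesic from $q_\e$ to $q'_\e$. By (H1) and (H2), the second derivative of $h_\e$ along it is at least $c|q_\e-q'_\e|^2$. Since $h_\e\geq0$ at the midpoint, $h_\e(q_\e)+h_\e(q'_\e)\geq c|q_\e-q'_\e|^2$, a contradiction.

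Two neighboring points of $\e\Lat^a$ are the opposite vertices of two plaquettes with a common side. Thus \eqref{eq:onespin} gives $\e^2|\nabla U(x)|^2\leq CE_\e(u,B_{4\e}(x))$. Integrating $\nabla U^a$ from $x$ to the $a$-th vertex of $T$ gives the rest of \eqref{eq:local}. Next,
\[
\int_AE_\e(u,B_{5\e}(x))\dd x\leq C\e^2E_\e(u,A')\,,
\]
which proves the first inequality in \eqref{eq:coercive}. If $x\in T$ and $\dist(U(x),K)>\eta$, then $|U(x)-u_T|>\eta/2$ or $\dist(u_T,K)>\eta/2$. In both cases $E_\e(u,B_{5\e}(x))\geq c_\eta\e^2/\xi_K^2$, by \eqref{eq:local}, (H1), and (H3). Chebyshev's inequality concludes the proof.
\end{proof}

\subsection*{Hexagons}
For $x\in\e\Lat^1$ let $T_m(x)$, $m=0,\dots,5$, be the plaquette with vertices $x$, $x+\e\tau_m$, $x+\e\tau_{m+1}$, and let $Q_x$ be their union. These hexagons tile the plane and have area $\frac{3\sqrt3}2\e^2$. For $G=(G^2,G^3)\in(\R^{n\times2})^2$ we set
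\[
b_m(G):=\begin{cases}(0,G^2\tau_m,G^3\tau_{m+1})&m\text{ even},\\(0,G^2\tau_{m+1},G^3\tau_m)&m\text{ odd}.\end{cases}
\]
The point $x$ is the barycenter of a triangle of $\e\Lat^2$ and of a triangle of $\e\Lat^3$, whose vertices are the six neighbors of $x$. Therefore, with $G(x):=(\nabla U^2(x),\nabla U^3(x))$, we have the exact identities
\begin{equation}\label{eq:hexagon}
u_{T_m(x)}=U(x)+\e\,b_m(G(x))\,,\qquad\sum_{m=0}^5b_m(G(x))=0\,.
\end{equation}
For $p\in M$ we define the nonnegative quadratic form
\[
\mathcal Q_p(G):=\frac1{3\sqrt3}\sum_{m=0}^5\D^2h(p)[b_m(G),b_m(G)]\,.
\]

\begin{lemma}\label{lem:form}
If $A\subset\R^2$ is open and $V=(V^1,V^2,V^3)\in H^1(A;M)$, then
\[
\mathcal Q_V(\nabla V^2,\nabla V^3)=\frac1{\sqrt3}\big(g_V(\partial_1V)+g_V(\partial_2V)\big)\quad\text{a.e.\ in }A\,.
\]
\end{lemma}

\begin{proof}
Put $H_{ab}:=\sum_{k=1}^2\D^2_{ab}h(V)[\partial_kV^a,\partial_kV^b]$. The sum of $\tau_m\otimes\tau_m$ over the even $m$, or over the odd $m$, equals $\frac32\mathrm{Id}$, and $\tau_{m-1}+\tau_{m+1}=\tau_m$. Hence the left-hand side equals $(H_{22}+H_{33}+H_{23})/\sqrt3$. Differentiating $\D h(V)=0$ gives $\D^2h(V)\partial_kV=0$ a.e. So $\D^2h(V)$ takes the same value on $(\partial_kV^1,0,0)$ and on $(0,\partial_kV^2,\partial_kV^3)$, that is, $H_{11}=H_{22}+H_{33}+2H_{23}$. It follows that $H_{22}+H_{33}+H_{23}=\frac12(H_{11}+H_{22}+H_{33})$.
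\end{proof}

\section{Topological singularities}\label{sec:top}

\subsection*{Classes on circles}
Let $K\in\{M,N\}$ and let $\Pi_K$ be a Lipschitz retraction of a neighborhood of $K$ onto $K$. The set $K$ has finitely many components, each of which is path connected and carries one \emph{trivial} class, that of the constant loops. Uniformly close loops in $K$ are homotopic. Hence the Arzel\`a--Ascoli theorem and reparametrization by arc length give the following standard facts. We have
\begin{equation}\label{eq:loop}
\En_K(\gamma)=\min\Big\{\frac1{\sqrt3}\int_0^{2\pi}g_c(c')\dd\theta:c\in H^1(\Sp^1;K),\ c\in\gamma\Big\}\,,
\end{equation}
and the minimum is attained by a Lipschitz loop. The sublevel sets of $\En_K$ are finite, and $\En_K\geq c>0$ on nontrivial classes. In particular, the minima in \eqref{eq:Phi} are attained.

Fix $\eta_0>0$ so small that $\Pi_K$ is defined on $\{\dist(\cdot,K)\leq\eta_0\}$ and that, if $\dist(q,N)\leq\eta_0$, the segment $[q,\Pi_Nq]$ lies in the domain of $\Pi_M$. If $\dist(U,K)<\eta_0$ on a circle, the \emph{$K$-class} of $U$ on that circle is the class of $\Pi_K\circ U$. Whenever the $N$-class $\gamma$ is defined, the $M$-class is defined and equals $\iota\gamma$. By \eqref{eq:loop}, the $K$-class $\gamma$ on $\partial B_r(x)$ satisfies
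\begin{equation}\label{eq:circle}
\En_K(\gamma)\leq C\,r\int_{\partial B_r(x)}|\nabla U|^2\dd\mathcal H^1 .
\end{equation}

\subsection*{Resolutions}
Following \cite{MRV1}, we say that $(\gamma_1,\dots,\gamma_k)$, $k\geq0$, \emph{resolves} $\gamma$ in $K$ if there is a continuous $K$-valued map on a closed disc with $k$ disjoint circular holes which has class $\gamma$ on the outer circle and class $\gamma_i$ on the $i$-th inner circle. Equivalently, all the classes lie in one component, and $\gamma$ is the conjugacy class in $\pi_1$ of a product of representatives of $\gamma_1,\dots,\gamma_k$. Trivial classes can be dropped from a resolution. A single class resolves only itself, and the empty family resolves only trivial classes. By smoothing and composing with $\Pi_K$, the map can be chosen Lipschitz, with any prescribed Lipschitz representatives as traces.

By (H4), a given family resolves only finitely many classes in $N$. This is the only use of the assumption on conjugacy classes, and it is needed only for compactness.

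\subsection*{Convergence of spin fields}

\begin{definition}\label{def:conv}
A \emph{singular configuration} in $\Omega$ is a map $\sigma\colon\Omega\to[\Sp^1,N]$ whose values all lie in the same component of $N$ and are trivial outside a finite set. We let $\supp\sigma$ be the set where $\sigma$ is nontrivial. We write $u_\e\to\sigma$ if, for every disc $\overline B_R(x)\subset\Omega$ with $\overline B_R(x)\cap\supp\sigma\subset\{x\}$, the measure of the set
\[
\{r\in(0,R):\text{the $N$-class of $U_\e$ on $\partial B_r(x)$ is undefined or differs from }\sigma(x)\}
\]
tends to $0$.
\end{definition}

The limit is clearly unique. It records both the vortices and the component of $N$, which in the easy-plane case is the chirality.

\section{Lower bound in the bulk scaling}

\begin{proposition}\label{prop:bulk}
Let $K\in\{M,N\}$, $x_\e\in\R^2$, and $r_\e/\xi_K\to\infty$. Assume that $E_\e(u_\e,A_{r_\e,2r_\e}(x_\e))\leq C$, and set $V_\e(y):=U_\e(x_\e+r_\e y)$. Then, up to a subsequence, $V_\e\rightharpoonup V$ in $H^1_{\rm loc}(A_{1,2})$ for some $V\in H^1(A_{1,2};K)$, and
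\[
\liminf_{\e\to0}E_\e(u_\e,A_{r_\e,2r_\e}(x_\e))\geq\frac1{\sqrt3}\int_{A_{1,2}}g_V(\partial_1V)+g_V(\partial_2V)\dd y\,.
\]
\end{proposition}

\begin{proof}
Compactness and the constraint $V\in K$ follow from \eqref{eq:coercive}. From now on we work in the variable $y$, in which the lattice has spacing $\rho:=\e/r_\e\to0$. Fix $A\subset\subset A_{1,2}$. On each hexagon $Q_x$ let $G_\e$ be the constant $(\nabla V^2_\e(x),\nabla V^3_\e(x))$. By \eqref{eq:local}, $G_\e$ is bounded in $L^2(A)$. We claim that
\begin{equation}\label{eq:weakG}
G_\e\rightharpoonup G:=(\nabla V^2,\nabla V^3)\quad\text{in }L^2(A)\,.
\end{equation}
Indeed, let $w_\e$ be equal to $V^2_\e(x+\rho\tau_0)$ on each $Q_x$. By \eqref{eq:local}, $w_\e\to V^2$ in $L^2_{\rm loc}$. For $m\in\{2,4\}$ the translation by $\rho(\tau_m-\tau_0)$ preserves the tiling, and
\[
G^2_\e(y)(\tau_m-\tau_0)=\rho^{-1}\big(w_\e(y+\rho(\tau_m-\tau_0))-w_\e(y)\big)\,.
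\]
The right-hand side converges to $\nabla V^2(\tau_m-\tau_0)$ in distributions. The same argument applies to $G_\e^3$, and \eqref{eq:weakG} follows.

Call a hexagon $Q_x$ that meets $A$ \emph{good} if the energy in $B_{6\rho}(x)$ is at most $\rho$. There are at most $C/\rho$ other hexagons meeting $A$, so the union $A_\e$ of the good ones satisfies $|A\setminus A_\e|\to0$. By \eqref{eq:local} and (H1), for every good hexagon there is $p_x\in M$ such that the six triples $u_{T_m(x)}$ and the values of $V_\e$ on $Q_x$ are within $o(1)$ of $p_x$, uniformly in $x$. We expand $h_\e$ at $V_\e(x)$. The constant term is nonnegative and the linear term cancels by \eqref{eq:hexagon}. Hence
\[
\sum_{m=0}^5h_\e(u_{T_m(x)})\geq|Q_x|\big(\mathcal Q_{p_x}(G_\e)-o(1)|G_\e|^2\big)\,.
\]
Set $p_\e:=p_x$ on good hexagons. Then $p_\e\to V$ in measure on $A$. Denoting the associated bilinear form by the same symbol, we have
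\[
\mathcal Q_{p_\e}(G_\e)\geq2\mathcal Q_{p_\e}(G_\e,G)-\mathcal Q_{p_\e}(G)\,.
\]
By \eqref{eq:weakG} and dominated convergence, the integral of the right-hand side over $A\cap A_\e$ tends to $\int_A\mathcal Q_V(G)\dd y$. We apply Lemma~\ref{lem:form} and let $A$ increase to $A_{1,2}$.
\end{proof}

The next statement requires a topological constraint only on most circles.

\begin{proposition}\label{prop:annulus}
Let $K\in\{M,N\}$, $r_\e/\xi_K\to\infty$, and $R_\e/r_\e\to\infty$. Assume that
\[
E_\e(u_\e,A_{r_\e,R_\e}(x_\e))\leq C\log(R_\e/r_\e)\,,
\]
and that $U_\e$ has $K$-class $\gamma_\e$ on $\partial B_r(x_\e)$ for all $r\in(r_\e,R_\e)$ outside a set of measure $o(r_\e)$. Then, along a subsequence, $\gamma_\e=\gamma$ is independent of $\e$ and
\[
\liminf_{\e\to0}\frac{E_\e(u_\e,A_{r_\e,R_\e}(x_\e))}{\log(R_\e/r_\e)}\geq\En_K(\gamma)\,.
\]
\end{proposition}

\begin{proof}
The annulus contains $\lfloor\log_2(R_\e/r_\e)\rfloor$ disjoint concentric annuli whose radii have ratio $2$. Choose the one with least energy. Its energy is bounded, and it suffices to show that the lower limit of this energy is at least $\En_K(\gamma)\log2$. Rescale it to $A_{1,2}$ and let $V_\e\rightharpoonup V$ be as in Proposition~\ref{prop:bulk}. The exceptional radii form sets $Z_\e\subset(1,2)$ with $|Z_\e|\to0$. By Fubini's theorem and \eqref{eq:circle}, $\En_K(\gamma_\e)$ is bounded, so we may assume that $\gamma_\e=\gamma$.

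Pass to a subsequence such that $\sum_\e|Z_\e|<\infty$ and $V_\e\to V$ in $L^2(\partial B_r)$ for a.e.\ $r$. Then a.e.\ $r\in(1,2)$ belongs to only finitely many $Z_\e$. Moreover, by Fatou's lemma, for a.e.\ $r$ a further subsequence of $V_\e$ is bounded in $H^1(\partial B_r)$, and so it converges uniformly on $\partial B_r$. Thus $V|_{\partial B_r}\in\gamma$ for a.e.\ $r$. Keeping only the tangential derivative and using \eqref{eq:loop}, we get
\[
\frac1{\sqrt3}\int_{A_{1,2}}g_V(\partial_1V)+g_V(\partial_2V)\dd y\geq\int_1^2\En_K(\gamma)\frac{\dd r}r=\En_K(\gamma)\log2\,.\qedhere
\]
\end{proof}

\section{Ball construction}

We use the ball construction of \cite{San,Jer} in the following form, see \cite[Theorem~4.2 and Proposition~4.1]{SSbook}. Given finitely many discs whose radii have sum $\varrho$, there are finite families $\B(s)$, $s\geq0$, of disjoint closed discs that cover them. The union of $\B(s)$ increases with $s$, and the sum of the radii is at most $e^s\varrho$. Except at finitely many merging times, the centers are fixed and the radii satisfy $r'=r$. Consequently, for every Borel function $f\geq0$,
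\begin{equation}\label{eq:growth}
\int_0^\infty\sum_{B\in\B(s)}r(B)\int_{\partial B}f\dd\mathcal H^1\dd s\leq\int_{\R^2}f\dd x\,.
\end{equation}

\begin{lemma}\label{lem:balls}
Let $E_\e(u_\e,\Omega)\leq C|\log\e|$, let $K\in\{M,N\}$ and $0<a<t_K$, and let $\omega\subset\subset\Omega$ be open. For $\e$ small there is a finite family $\B^K_\e$ of disjoint closed discs in $\Omega$, each meeting $\overline\omega$, such that:
\begin{enumerate}[label={\rm(\arabic*)}]
\item the sum of the radii is at most $\e^{t_K-a}$;
\item $\dist(U_\e,K)<\eta_0$ on $\overline\omega\setminus\bigcup_{B\in\B_\e^K}B$ and on $\partial B$ for every $B\in\B_\e^K$;
\item the $K$-classes $\gamma_B$ on the circles $\partial B$ satisfy $\sum_B\En_K(\gamma_B)\leq C/a$, with $C$ independent of $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\omega\subset\subset\omega'\subset\subset\Omega$ and $\chi\in C_c^\infty(\Omega;[0,1])$ with $\chi=1$ on $\overline{\omega'}$. Set
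\[
w:=\tfrac2{\eta_0}\,\chi\,\big(\dist(U_\e,K)-\tfrac{\eta_0}2\big)_+\,.
\]
By \eqref{eq:coercive}, $|\{w>0\}|\leq C\xi_K^2|\log\e|$. The Cauchy--Schwarz inequality and \eqref{eq:coercive} then give $\int|\nabla w|\dd x\leq C\xi_K|\log\e|$. Mollify $w$ so that it changes by less than $\frac14$. By the coarea formula and Sard's theorem, the mollified function has a regular level in $(\frac13,\frac23)$ of length at most $C\xi_K|\log\e|$. This level consists of finitely many closed curves, which enclose $\{w\geq1\}$. Each curve lies in an open disc with radius equal to its length. Thus $\overline{\omega'}\cap\{\dist(U_\e,K)\geq\eta_0\}$ is covered by finitely many open discs of total radius at most $C\xi_K|\log\e|$.

We start the ball construction from these discs and apply \eqref{eq:growth} to $f=|\nabla U_\e|^2\mathbf 1_{\omega'}$. By \eqref{eq:coercive} there is $s\in(0,\frac a2|\log\e|)$ such that
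\[
\sum_{B\in\B(s)}r(B)\int_{\partial B}f\dd\mathcal H^1\leq C/a\,.
\]
The sum of the radii is at most $C\e^{-a/2}\xi_K|\log\e|\leq\e^{t_K-a}$. Let $\B_\e^K$ consist of the discs of $\B(s)$ that meet $\overline\omega$. For $\e$ small they lie in $\omega'$. This gives (1) and (2), and (3) follows from \eqref{eq:circle}.
\end{proof}

We call $B\in\B_\e^K$ \emph{charged} if $\gamma_B$ is nontrivial and \emph{neutral} otherwise. By (3), the number of charged discs is bounded and their classes belong to a fixed finite set. We call a circle in $\omega$ \emph{$K$-admissible} if it meets no disc of $\B_\e^K$. For any center, the radii of the circles in $\omega$ that are not $K$-admissible have measure at most $2\e^{t_K-a}$.

\begin{remark}\label{rmk:resolve}
Let $\Gamma$ be a $K$-admissible circle that bounds a disc in $\omega$. Let $\Gamma_1,\dots,\Gamma_k$ be $K$-admissible circles inside $\Gamma$ that bound disjoint discs. Suppose that no charged disc lies between $\Gamma$ and $\Gamma_1,\dots,\Gamma_k$. Then the $K$-classes on $\Gamma_1,\dots,\Gamma_k$ resolve the $K$-class on $\Gamma$. Indeed, $\Pi_K\circ U_\e$ is continuous outside the discs of $\B_\e^K$, and it extends continuously across the neutral ones. In the same way, the class on $\Gamma$ is resolved by the classes of the charged discs inside $\Gamma$.
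\end{remark}

\section{Proof of Theorem~\ref{thm:main}-i) and ii)}

\subsection*{Compactness}
Fix a connected open set $\omega\subset\subset\Omega$ and apply Lemma~\ref{lem:balls} with $K=N$ and $a=t_N/2$. The union of $\omega\setminus\bigcup B$ and of the circles $\partial B$, $B\in\B_\e^N$, is path connected, since a path in $\omega$ can be diverted along these circles. Hence $\Pi_N\circ U_\e$ maps it into one component $N_0$ of $N$. Along a subsequence, $N_0$ is independent of $\e$ and the centers of the charged discs converge. Their limits form a set $P\subset\overline\omega$ whose cardinality is bounded independently of $\omega$.

Let $y\in P\cap\omega$ and choose $R_y$ such that $\overline B_{R_y}(y)\subset\omega$ contains no other point of $P$. By Remark~\ref{rmk:resolve}, for every $r_0>0$ and $\e$ small, all the admissible circles $\partial B_r(y)$ with $r_0<r<R_y$ have the same class. This class is resolved by a bounded number of classes from a fixed finite set, so by (H4) it ranges in a finite set. Along a subsequence it is constant, and we call it $\sigma(y)$. On $\omega\setminus P$ we let $\sigma$ be the trivial class of $N_0$.

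Let $\overline B_R(x)\subset\omega$ satisfy $\overline B_R(x)\cap\supp\sigma\subset\{x\}$, and let $r_0>0$ be small. Consider an admissible circle $\partial B_r(x)$, $r_0<r<R$, at distance more than $r_0$ from $P$. Surround each $y\in P\cap B_r(x)$ by an admissible circle with radius in $(r_0/4,r_0/2)$. For $\e$ small these circles enclose all the charged discs in $B_r(x)$, and their classes are the $\sigma(y)$, which are trivial for $y\neq x$. By Remark~\ref{rmk:resolve} the class on $\partial B_r(x)$ is $\sigma(x)$. The radii that we have excluded have measure at most $Cr_0+o(1)$. Thus $u_\e\to\sigma$ in $\omega$.

We exhaust $\Omega$ by such sets $\omega$ and use a diagonal argument. The limits agree by uniqueness. Their supports have uniformly bounded cardinality, so they define a singular configuration in $\Omega$. \qed

\subsection*{The $\liminf$ inequality}
We may assume that $E_\e(u_\e,\Omega)/|\log\e|$ converges to a finite limit, and we may pass to further subsequences freely. Let $x_0\in\supp\sigma$ and $\gamma:=\sigma(x_0)$. Let $D=B_R(x_0)\subset\subset\Omega$ be a disc whose closure contains no other point of $\supp\sigma$. Since the discs around different points can be taken disjoint, it suffices to show that, along a subsequence,
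\begin{equation}\label{eq:claim}
\liminf_{\e\to0}\frac{E_\e(u_\e,D)}{|\log\e|}\geq(1-Ca)\,\Phi(\gamma)\,,
\end{equation}
where $a>0$ is an arbitrary small number and $C$ depends only on $t$. We write the proof for $t>0$ and $2a<\min\{t,1-t\}$. If $t=0$, one omits everything that refers to $M$.

\smallskip
\noindent\underline{Step 1} (Clusters). Let $\B_\e^M$ and $\B_\e^N$ be given by Lemma~\ref{lem:balls} with $\omega=D$. Along a subsequence, the number of charged discs is constant and their centers converge. After reducing $R$, we may assume that the charged discs meeting $\overline D$ are exactly those that converge to $x_0$. Let $y_\e^1,\dots,y_\e^L$ be their centers, the two families taken together. We may also assume that the limits
\[
\alpha_{ij}:=\lim_{\e\to0}\frac{\log|y_\e^i-y_\e^j|}{\log\e}\in[0,\infty]
\]
exist, with the value $\infty$ for coinciding points. The triangle inequality gives $\alpha_{ik}\geq\min\{\alpha_{ij},\alpha_{jk}\}$.

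Set $I_N:=(0,1-t-a)$ and $I_M:=(1-t,1-a)$. For $K\in\{M,N\}$ choose a finite family $\mathcal J_K$ of disjoint nondegenerate compact subintervals of $I_K$ that contain none of the $\alpha_{ij}$ and have total length at least $|I_K|-a$. For $J=[q',q'']\in\mathcal J_K$, the relation $\alpha_{ij}>q''$ is an equivalence relation on $\{1,\dots,L\}$. We call its classes \emph{$J$-clusters}. Two points in the same $J$-cluster are at distance $o(\e^{q''})$, and two points in different $J$-clusters are at distance much larger than $\e^{q'}$. For each $J$-cluster $\mathcal C$ choose $i\in\mathcal C$ and set
\[
A_\e(J,\mathcal C):=A_{\e^{q''},\e^{q'}}(y_\e^i)\,.
\]
For $\e$ small these annuli lie in $D$, and they are pairwise disjoint. This is clear for two annuli with the same $J$. If $\tilde J$ lies to the right of $J$, then every $\tilde J$-cluster is contained in a $J$-cluster, and its annulus lies in the hole of the annulus of that $J$-cluster.

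\smallskip
\noindent\underline{Step 2} (Energy of the annuli). Let $J=[q',q'']\in\mathcal J_K$. The discs of $\B_\e^K$ have total radius at most $\e^{t_K-a}=o(\e^{q''})$. Hence $A_\e(J,\mathcal C)$ meets no charged disc of $\B_\e^K$. By Remark~\ref{rmk:resolve}, all its $K$-admissible concentric circles have the same $K$-class. Since also $\xi_K=o(\e^{q''})$, Proposition~\ref{prop:annulus} applies. Along a subsequence the class is a fixed $\gamma(J,\mathcal C)\in[\Sp^1,K]$, and
\[
\liminf_{\e\to0}\frac{E_\e(u_\e,D)}{|\log\e|}\geq\sum_{K\in\{M,N\}}\sum_{J\in\mathcal J_K}|J|\sum_{\mathcal C}\En_K(\gamma(J,\mathcal C))\,.
\]
Let $J_K\in\mathcal J_K$ minimize the innermost sum. The right-hand side is at least
\begin{equation}\label{eq:twoscales}
(1-t-2a)\sum_{\mathcal C}\En_N(\gamma(J_N,\mathcal C))+(t-2a)\sum_{\mathcal C'}\En_M(\gamma(J_M,\mathcal C'))\,,
\end{equation}
where $\mathcal C$ runs over the $J_N$-clusters and $\mathcal C'$ over the $J_M$-clusters.

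\smallskip
\noindent\underline{Step 3} (Nested resolutions). Fix $\e$ small. Since $u_\e\to\sigma$, there is an $N$-admissible circle $\Gamma=\partial B_r(x_0)$, $R/2<r<R$, with $N$-class $\gamma$. In each $A_\e(J_N,\mathcal C)$ choose a concentric circle $\Gamma_{\mathcal C}$ that is both $N$-admissible and $M$-admissible. In each $A_\e(J_M,\mathcal C')$ choose an $M$-admissible concentric circle $\Gamma_{\mathcal C'}$.

No charged disc of $\B_\e^N$ lies between $\Gamma$ and the circles $\Gamma_{\mathcal C}$. Hence $(\gamma(J_N,\mathcal C))_{\mathcal C}$ resolves $\gamma$ in $N$. Likewise, no charged disc of $\B_\e^M$ lies between $\Gamma_{\mathcal C}$ and the circles $\Gamma_{\mathcal C'}$ with $\mathcal C'\subset\mathcal C$. Hence $(\gamma(J_M,\mathcal C'))_{\mathcal C'\subset\mathcal C}$ resolves $\iota\gamma(J_N,\mathcal C)$ in $M$, and
\[
\sum_{\mathcal C'\subset\mathcal C}\En_M(\gamma(J_M,\mathcal C'))\geq\Psi(\iota\gamma(J_N,\mathcal C))\,.
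\]
By \eqref{eq:Phi}, the quantity \eqref{eq:twoscales} is at least $(1-2a/\min\{t,1-t\})\Phi(\gamma)$. This proves \eqref{eq:claim}. \qed

\section{Proof of Theorem~\ref{thm:main}-iii)}

Let $\supp\sigma=\{x_i\}_i$. Let $(\gamma_{ij})_j$ be a resolution of $\sigma(x_i)$ that attains $\Phi(\sigma(x_i))$, and let $(\gamma_{ijk})_k$ be a resolution of $\iota\gamma_{ij}$ that attains $\Psi(\iota\gamma_{ij})$. Let $c_i\in\sigma(x_i)$, $c_{ij}\in\gamma_{ij}$, and $c_{ijk}\in\gamma_{ijk}$ be Lipschitz minimizers in \eqref{eq:loop}; the first two take values in $N$ and the last in $M$. For a loop $c$ we write $c^y(x):=c(\frac{x-y}{|x-y|})$.

\smallskip
\noindent\underline{Step 1} (Construction). Take a disc $D\supset\supset\Omega$ and a small $r_0>0$. The set $\overline D\setminus\bigcup_iB_{r_0}(x_i)$ retracts onto the circles $\partial B_{r_0}(x_i)$ joined by a tree, and all the $c_i$ lie in one component of $N$. Hence there is a map $V_0$ into that component which is Lipschitz on this set and equals $c_i^{x_i}$ on $\overline B_{r_0}(x_i)\setminus\{x_i\}$. Set $r_\e:=1/|\log\e|$, so that $\xi_N=o(r_\e)$. We define $V_\e\colon D\to M$ by modifying $V_0$ in the discs $B_{r_\e}(x_i)$, as follows.
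\begin{itemize}
\item In $B_{r_\e}(x_i)$ we insert a rescaled copy of a fixed Lipschitz map into $N$ that realizes the resolution $(\gamma_{ij})_j$, with traces $c_i$ and $c_{ij}$. Its holes have centers $y_{ij}$ and radii comparable to $r_\e$.
\item In the hole with center $y_{ij}$ we set $V_\e:=c_{ij}^{y_{ij}}$ outside $B_{\xi_N}(y_{ij})$.
\item In $B_{\xi_N}(y_{ij})$ we insert a rescaled copy of a fixed Lipschitz map into $M$ that realizes the resolution $(\gamma_{ijk})_k$, with traces $c_{ij}$ and $c_{ijk}$. In its holes, with centers $y_{ijk}$, we set $V_\e:=c_{ijk}^{y_{ijk}}$. The values at the points $y_{ijk}$ are arbitrary in $M$.
\end{itemize}
Let $W_\e:=\phi_\e\circ V_\e$ and set $u_\e:=W_\e^a$ on $\e\Lat^a\cap D$, with arbitrary values elsewhere. Then $U_\e\to V_0$ locally uniformly in $\Omega\setminus\supp\sigma$, and therefore $u_\e\to\sigma$.

\smallskip
\noindent\underline{Step 2} (Expansion of the energy). A nonnegative function on $Y$ with bounded $C^2$ norm satisfies $|\D h_\e|^2\leq Ch_\e$. Hence, for $p,p+b\in Y$ and $\vartheta>0$,
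\begin{align}
h_\e(p+b)&\leq C\big(h_\e(p)+|b|^2\big)\,,\label{eq:crude}\\
h_\e(p+b)&\leq C_\vartheta h_\e(p)+\tfrac12\D^2h_\e(p)[b,b]+\vartheta|b|^2,\label{eq:fine}
\end{align}
the second inequality holding when $|b|$ and $\e$ are small in terms of $\vartheta$. On a hexagon $Q_x$ we use these bounds with $p=W_\e(x)$ and $b=u_{T_m(x)}-W_\e(x)$. For $m$ even,
\[
b=\big(0,\ W^2_\e(x+\e\tau_m)-W^2_\e(x),\ W^3_\e(x+\e\tau_{m+1})-W^3_\e(x)\big)\,,
\]
and for $m$ odd the two directions are exchanged. By (H3), $h_\e(W_\e(x))=0$ unless $x$ lies in one of the discs $B_{\xi_N}(y_{ij})$. These contain at most $C\xi_N^2/\e^2=C/\delta_\e$ lattice points, and $h_\e(W_\e)\leq C\delta_\e$ there. Thus
\begin{equation}\label{eq:potential}
\sum_xh_\e(W_\e(x))\leq C\,.
\end{equation}

Cut each region on which $V_\e$ has the form $c^y$ into dyadic annuli $A_{\rho,2\rho}(y)$, and assign each hexagon to the piece that contains its center. Call such an annulus \emph{principal} if $y$ is one of the points $y_{ij}$ or $y_{ijk}$, if $\rho\geq\e|\log\e|$, and if $V_\e=c^y$ on $A_{\rho/2,4\rho}(y)$. We claim that, uniformly over the principal annuli,
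\begin{equation}\label{eq:principal}
\sum_{x}\sum_{m=0}^5\tfrac12\D^2h_\e(W_\e(x))[b,b]=\frac{\log2}{\sqrt3}\int_0^{2\pi}g_c(c')\dd\theta+o(1)\,,\qquad\sum_x\sum_{m=0}^5|b|^2\leq C\,.
\end{equation}
The second bound follows from $|b|\leq C\e/\rho$. For the first, take any sequence of principal annuli with the same $c$ and rescale them to $A_{1,2}$. The lattice spacing becomes $\e/\rho\to0$, and $V_\e$ becomes the fixed Lipschitz map $V=c^0$. At each point of differentiability of $V$, the vector $\rho b/\e$ of the hexagon containing that point tends to $b_m(\nabla V^2,\nabla V^3)$, because $\phi_\e-\mathrm{id}\to0$ in the Lipschitz norm. By dominated convergence the sum tends to $\int_{A_{1,2}}\mathcal Q_V(\nabla V^2,\nabla V^3)$. Lemma~\ref{lem:form} now gives \eqref{eq:principal}.

\smallskip
\noindent\underline{Step 3} (Conclusion). The number of principal annuli is $(1-t+o(1))|\log\e|/\log2$ around each $y_{ij}$, and $(t+o(1))|\log\e|/\log2$ around each $y_{ijk}$. The boundedly many hexagons within distance $4\e$ of some $y_{ijk}$ contribute $O(1)$ to the energy. What remains consists of $O(\log|\log\e|)$ dyadic annuli and of finitely many rescaled copies of fixed Lipschitz maps. On a piece of size $\rho$ we have $|\nabla V_\e|\leq C/\rho$, and adjacent pieces have comparable sizes, so each of them contributes $O(1)$ to $\sum|b|^2$. We use \eqref{eq:fine} and \eqref{eq:principal} on the principal annuli, \eqref{eq:crude} elsewhere, and \eqref{eq:potential}. This gives
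\[
\limsup_{\e\to0}\frac{E_\e(u_\e,\Omega)}{|\log\e|}\leq\sum_{i,j}\Big[(1-t)\En_N(\gamma_{ij})+t\sum_k\En_M(\gamma_{ijk})\Big]+C\vartheta=\sum_i\Phi(\sigma(x_i))+C\vartheta\,.
\]
Since $\vartheta$ is arbitrary, the proof is complete. \qed

\section{Proof of Theorem~\ref{thm:explicit}}

In cases (a)--(e) the density $h$ is affine in each spin on $\Sp^2$. Hence, if $p\in M$ and the other two spins are frozen, $h=\Lambda_a|q_a-p_a|^2$ for some $\Lambda_a=\Lambda_a(p)\geq0$. Assumption (H2) means that $\Lambda_a>0$, and then
\begin{equation}\label{eq:gLambda}
g_p(v)=\sum_a\Lambda_a|v_a|^2 .
\end{equation}
We write $z_a:=q_a\cdot\ee$, $S_z:=S\cdot\ee$, and $S_\perp:=S-S_z\ee$. In all cases $M$ and $N$ will turn out to be closed manifolds and $\pi_1(N)$ will be abelian or finite, which gives (H4). Note that $\En_K=\sqrt3\,\pi\cdot\ell_K^2/(6\pi^2)$.

\subsection*{Case (a)}
Here $\Lambda_a=1$ and $M=M_H:=\{S=H\ee\}$. The map $S\colon Y\to\R^3$ is a submersion except at collinear triples, where $|S|\in\{1,3\}$. By Ehresmann's theorem the manifolds $M_H$ form a trivial bundle over $0\leq H<1$, and another one over $1<H<3$. Near $(\ee,\ee,\ee)$ the set $\{S_\perp=0\}$ is a $4$-manifold on which $S_z$ has a nondegenerate maximum. Hence $M_H$ is a $3$-sphere for $1<H<3$.

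Let $0\leq H<1$ and $\varrho^2:=\frac12(1-H)(3+H)$. We prove that the shortest noncontractible loop has length $2\pi\varrho$. Let $r_1,r_2,r_3\in\R^2$ have length $\sqrt{2/3}$ and mutual angles $2\pi/3$, so that $\sum_ar_a=0$ and $\sum_ar_a\otimes r_a=\mathrm{Id}$. Every $p\in M_H$ can be written as $p_a=\frac H3\ee+Ar_a$ with a unique $A\in\R^{3\times2}$, and $g=|\mathrm dA|^2$. Let $\mu_+\geq\mu_-$ be the singular values of $A$ and let $\zeta:=A^T\ee$. The constraints $|p_a|=1$ read
\[
r_a\cdot A^TAr_a+\tfrac{2H}3\,\zeta\cdot r_a=1-\tfrac{H^2}9\,.
\]
Summing over $a$ gives $\mu_+^2+\mu_-^2=3-H^2/3$. Subtracting the mean, squaring, and summing again gives $\frac16(\mu_+^2-\mu_-^2)^2=\frac49H^2|\zeta|^2$. Since $|\zeta|\leq\mu_+$, we obtain
\[
2\mu_+^2\leq3-\tfrac{H^2}3+\sqrt{8/3}\,H\mu_+\,,\qquad\text{that is,}\qquad2\big(\mu_+-H/\sqrt6\big)^2\leq3\,.
\]
Therefore $\mu_+\leq(3+H)/\sqrt6$ and $\mu_-^2\geq3-H^2/3-(3+H)^2/6=\varrho^2$.

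The polar factor $\Theta(A):=A(A^TA)^{-1/2}$ is thus well defined. It takes values in the manifold of orthonormal pairs, which we identify with $SO(3)$. It is continuous on the bundle over $[0,H]$ and it is a homeomorphism on $M_0$, so it is a homotopy equivalence on $M_H$. In particular $\pi_1(M_H)=\Z_2$. In bases in which $A$ is diagonal with entries $\mu_1,\mu_2$, the entries of $\mathrm d\Theta$ that can be nonzero are $\mathrm dA_{3j}/\mu_j$ and $\pm(\mathrm dA_{12}-\mathrm dA_{21})/(\mu_1+\mu_2)$. Hence $|\mathrm d\Theta|\leq|\mathrm dA|/\varrho$.

An orthonormal pair $(n_1,n_2)$ moving with angular velocity $w$ has squared speed $|w\times n_1|^2+|w\times n_2|^2\geq|w|^2$. A noncontractible loop in $SO(3)$ lifts to a path of speed $|w|/2$ between antipodal unit quaternions, so $\int|w|\geq2\pi$. It follows that every noncontractible loop in $M_H$ has length at least $2\pi\varrho$.

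Conversely, consider the triple $p_1=-\ee$, $p_{2,3}=(\pm\sin\theta,0,\cos\theta)$ with $2\cos\theta=1+H$. A full rotation about $\ee$ is a loop in $M_H$ of length $2\pi\sqrt2\sin\theta=2\pi\varrho$. It is noncontractible because $\Theta$ commutes with this rotation. Every resolution of the nontrivial class contains a nontrivial class, so $F=(2\pi\varrho)^2/(6\pi^2)=\frac13(1-H)(3+H)$.

\subsection*{Case (b)}
For every $\lambda$,
\begin{equation}\label{eq:xxz}
\sum_{a\neq b}q_a\cdot J_\lambda q_b=|S_\perp|^2+\lambda S_z^2+(1-\lambda)\sum_az_a^2-3\,.
\end{equation}
The quadratic form in $(z_1,z_2,z_3)$ has eigenvalues $1+2\lambda$ and $1-\lambda$. So, for $-\frac12<\lambda<1$, the set $M$ consists of the horizontal triples with $S=0$, and $\Lambda_a=1$. These triples form two circles of length $2\sqrt3\,\pi$. Hence $\En_N(d)=\sqrt3\,\pi\cdot2d^2$, and minimizing over resolutions gives $F(d)=2|d|$.

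\subsection*{Case (c)}
We first check that every minimizer of \eqref{eq:xxz} lies in a plane containing $\ee$. Suppose that the lengths $(1-z_a^2)^{1/2}$ of the horizontal parts satisfy the strict triangle inequalities. Then $S_\perp=0$ can be achieved for all nearby values of $(z_a)$. So $(z_a)$ is an interior local minimizer of $\lambda S_z^2-(\lambda-1)\sum_az_a^2$, which is impossible because this function is strictly concave for fixed $S_z$. In the remaining case, $|S_\perp|$ is minimal only if the horizontal parts are collinear, as claimed.

We can thus write $q_a=\cos\theta_a\,\ee+\sin\theta_a\,(\cos\alpha,\sin\alpha,0)$. Put $w_a:=e^{i\theta_a}$, $\Sigma:=w_1+w_2+w_3$, and $\zeta:=w_1w_2w_3$. Using $\sum_{a<b}w_aw_b=\zeta\overline\Sigma$ and $\frac{\lambda+1}2=\frac1{1-\kappa}$, we find
\begin{equation}\label{eq:square}
\sum_{a\neq b}q_a\cdot J_\lambda q_b=\frac{\lambda+1}2\sum_{a\neq b}\big[\cos(\theta_a-\theta_b)+\kappa\cos(\theta_a+\theta_b)\big]=\frac{|\Sigma+\kappa\zeta|^2-3-\kappa^2}{1-\kappa}\,.
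\end{equation}
The equation $\Sigma=-\kappa\zeta$ holds if and only if the $w_a$ are the roots of
\[
P(w):=w^3+\kappa\zeta w^2-\kappa w-\zeta=(1-\kappa w^2)\big(\mathfrak b(w)-\zeta\big)\,,\qquad\mathfrak b(w):=\frac{w(w^2-\kappa)}{1-\kappa w^2}\,.
\]
The Blaschke product $\mathfrak b$ is a threefold covering of the unit circle. Writing $\mathfrak b(e^{i\theta})=e^{i\mathfrak a(\theta)}$ with $\mathfrak a(0)=0$, and setting $c:=1-\kappa^2$, we have $\mathfrak a'(\theta)=1+2c/|1-\kappa e^{2i\theta}|^2>0$. So for every $\zeta=e^{i\psi}$ there are three distinct roots on the circle, and these triples are exactly the ground states. Replacing $\alpha$ by $\alpha+\pi$ reverses their cyclic order. Hence $M$ is the torus parametrized by
\begin{equation}\label{eq:torus}
(\alpha,\psi)\in\R/2\pi\Z\times\R/6\pi\Z\,,\qquad\theta_a=\mathfrak a^{-1}(\psi+2\pi a)\,.
\end{equation}

Let $D_a:=|1-\kappa w_a^2|^2$. Since $w_a+\kappa\zeta=cw_a/(1-\kappa w_a^2)$, differentiating \eqref{eq:square} twice in $\theta_a$ gives
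\[
\Lambda_a=\frac{c^2}{(1-\kappa)D_a}>0\,.
\]
Thus (H2) holds. By \eqref{eq:gLambda}, $g=g_1\dd\alpha^2+g_2\dd\psi^2$, where
\[
g_1=\sum_a\Lambda_a\sin^2\theta_a\,,\qquad g_2=\sum_a\Lambda_am_a^2\,,\qquad m_a:=\frac{\mathrm d\theta_a}{\mathrm d\psi}=\frac{D_a}{D_a+2c}\,.
\]

To compute $g_1$, take the horizontal component of the equilibrium condition $J_\lambda(S-p_a)=-\Lambda_ap_a$. It reads $\Lambda_a\sin\theta_a=\sin\theta_a-\operatorname{Im}\Sigma$. Since $\sum_aw_a^2=\Sigma^2+2\kappa$ and $|\Sigma|=\kappa$,
\[
g_1=\sum_a\sin^2\theta_a-(\operatorname{Im}\Sigma)^2=\tfrac32-\kappa-\tfrac12\kappa^2=\tfrac12(1-\kappa)(3+\kappa)\,.
\]

To compute $g_2$, note that $\sum_am_a=1$, because $\sum_a\theta_a\equiv\psi$ modulo $2\pi$. Also $1-m_a=2cm_a/D_a$, so $\Lambda_am_a^2=\frac12(1+\kappa)m_a(1-m_a)$. Therefore
\[
g_2=(1+\kappa)\sum_{a<b}m_am_b=(1+\kappa)\Big(\prod_am_a+\prod_a(1-m_a)\Big)\,.
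\]
Now $\prod_aD_a=|P(\sqrt\kappa)P(-\sqrt\kappa)|^2=c^4$ and $|P'(w_a)|=\sqrt{D_a}/m_a$. Moreover, $\prod_a|P'(w_a)|$ is the modulus of the discriminant of $P$, which equals
\[
\Delta(\psi):=27-18\kappa^2-\kappa^4-8\kappa^3\cos2\psi\,.
\]
It follows that $\prod_am_a=c^2/\Delta$ and $\prod_a(1-m_a)=8c/\Delta$. Hence
\[
g_2=\frac{(1+\kappa)^2(1-\kappa)(9-\kappa^2)}{\Delta(\psi)}\,.
\]
As $g_1$ is constant and $g_2$ depends only on $\psi$, the torus is flat and rectangular, with sides $\ell_1=2\pi\sqrt{g_1}$ and $\ell_2=\int_0^{6\pi}\sqrt{g_2}\dd\psi$. So $\ell_N(m,n)^2=m^2\ell_1^2+n^2\ell_2^2$. Minimizing over resolutions gives $F(m,n)=(|m|\ell_1^2+|n|\ell_2^2)/(6\pi^2)$, which is the stated formula.

\subsection*{Case (d)}
Now $h=|S|^2$ and $M\simeq SO(3)$. By (a), $\Psi=\sqrt3\,\pi$ on the nontrivial class. By \eqref{eq:xxz},
\[
h_\e=|S|^2+\delta_\e\Big(\sum_az_a^2-S_z^2\Big)\,.
\]
Let $N$ be the set of horizontal triples in $M$ and let $\phi_\e:=\mathrm{id}$. If $h_\e(q_\e)=o(\delta_\e)$, then every limit point of $q_\e$ satisfies $S=0$ and $\sum_az_a^2\leq0$, so it lies in $N$. This proves (H3).

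A loop of degree $d$ in $N$ consists of $d$ full rotations about $\ee$, so it is nontrivial in $M$ exactly for odd $d$. With $s:=1-t$, formula \eqref{eq:Phi} becomes
\[
F(d)=\min\Big\{\sum_if(d_i):\sum_id_i=d\Big\}\,,\qquad f(d):=2sd^2+t\odd(d)\,.
\]
Let $\beta':=\min\{1+s,4s\}$. The formula in the statement is $F_*(d):=\beta'|d|+(1+s-\beta')\odd(d)$, which is subadditive. For even $d$ we have $f(d)\geq4s|d|\geq F_*(d)$. For odd $d$ we have $f(d)-f(1)=2s(d^2-1)\geq\beta'(|d|-1)$ and $f(1)=F_*(1)$. Thus $F_*\leq f$, and hence $F_*\leq F$. Equality is attained by splitting $d$ into $\lfloor|d|/2\rfloor$ pairs and at most one unit charge, since a pair costs $\min\{2f(1),f(2)\}=2\beta'$.

\subsection*{Case (e)}
Again $h=|S|^2$. By \eqref{eq:xxz} and \eqref{eq:square},
\[
h_\e=|S|^2+\delta_\e\Big(\tfrac32+S_z^2-\sum_az_a^2\Big)+O(\delta_\e^2)\,.
\]
On $M$ the bracket equals $\frac32(\nu\cdot\ee)^2$, where $\nu$ is a unit normal to the plane of the spins. We therefore set $N:=M\cap\{\nu\cdot\ee=0\}$, and the lower bound in (H3) follows as in (d).

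The parametrization $p^\kappa(\alpha,\psi)$ given by \eqref{eq:torus} depends smoothly on $\kappa$ near $0$, and $p^0$ parametrizes $N$. For $\kappa=\delta_\e/(2+\delta_\e)$, the displacement $p^\kappa\circ(p^0)^{-1}-\mathrm{id}$ is $O(\delta_\e)$ in $C^1(N)$. Extend it to $M$ with the same bound, by means of a tubular neighborhood of $N$ and a cut-off function. Adding the identity and projecting onto $Y$ defines $\phi_\e$. Then $h_\e\circ\phi_\e=0$ on $N$ and $h_\e\circ\phi_\e\leq C\delta_\e$ on $M$, so (H3) holds.

For $\kappa=0$ the metric computed in (c) is $\frac32\dd\alpha^2+\frac13\dd\psi^2$. Both generators of $\pi_1(N)$ are full rotations about a fixed axis, so they are nontrivial in $M$. Hence $F$ is the minimum, over all decompositions in $\Z^2$, of the sum of the costs
\[
f(m,n):=s(m^2+2n^2)+t\odd(m+n)\,.
\]
Let $F_*$ be the formula in the statement. Since $s\leq\beta\leq\min\{1,2s\}$, the identity
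\[
F_*(m,n)=s|n|+(2s-\beta)(|m|+|n|)+2(\beta-s)\max\{|m|,|n|\}+(1-\beta)\odd(m+n)
\]
shows that $F_*$ is subadditive. Let $k:=\big||m|-|n|\big|$, which has the parity of $m+n$. Then
\[
m^2+2n^2\geq|n|+2\min\{|m|,|n|\}+k^2,\qquad sk^2+t\odd(k)\geq\beta k+(1-\beta)\odd(k)\,.
\]
Thus $F_*\leq f$, and hence $F_*\leq F$.

For the converse, use $\min\{|m|,|n|\}$ charges of the form $(\pm1,\pm1)$, each of cost $3s$, and split the remainder into pairs and at most one unit charge. A pair $(2,0)$ can be realized at cost $\min\{2,4s\}=2\beta$. A pair $(0,2)$ can be realized either as two unit charges or as $(1,1)+(-1,1)$, hence at cost $\min\{2+2s,6s\}=2(\beta+s)$. The unit charges $(1,0)$ and $(0,1)$ cost $1$ and $1+s$. The total is $F_*(m,n)$.

\subsection*{Case (f)}
We embed $\R\mathbb P^2$ by $q\mapsto q\otimes q$ and represent its points by unit vectors. The set $M$ consists of the ordered triples of orthogonal lines. It is the quotient of the unit quaternions by the group $\{\pm1,\pm i,\pm j,\pm k\}$. With two spins frozen, $h=2(1-(q_a\cdot p_a)^2)$. So (H2) holds, and a triple moving with angular velocity $w$ has $g=2\sum_a|w\times p_a|^2=4|w|^2$. Thus $g$ lifts to $16$ times the round metric of $\Sp^3$. The classes $\{\pm i\}$, $\{\pm j\}$, $\{\pm k\}$ have length $2\pi$, and $\{-1\}$ has length $4\pi$. The corresponding values of $\ell_N^2/(6\pi^2)$ are $\frac23$ and $\frac83$. A resolution of $\{-1\}$ contains either $\{-1\}$ or at least two nontrivial classes, and $i^2=-1$. This gives the stated values of $F$ and completes the proof of Theorem~\ref{thm:explicit}. \qed

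\end{document}
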